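\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal systolic thresholds for small eigenvalues of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jammes proved that an orientable hyperbolic surface of Euler characteristic $\chi<0$, closed or geometrically finite without cusps, satisfies $\lambda_{-\chi-1}>\frac14$ when its systole exceeds $3.46$. We identify the optimal constant in this statement. It is the systole of a hexagonal one-holed torus of critical exponent $\frac12$, and it lies between $2.96$ and $3$. For closed surfaces, where $2.317$ was known to suffice, we show that the optimal constant is that of genus $2$ and lies between $1.418$ and $1.44$. In every higher genus a systole of $\sqrt2$ is enough.
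\end{abstract}

\maketitle

\section{Introduction}

An eigenvalue of the Laplacian on a hyperbolic surface is called small if it lies in $[0,\frac14]$. How many there can be depends on both the topology and the geometry of the surface. All surfaces in this article are orientable. For a closed surface $S$ we write $0=\lambda_0(S)<\lambda_1(S)\le\dots$ for its eigenvalues. The topological part of the question was settled by Otal and Rosas.

\begin{theorem}[\cite{OR}]\label{th:OR}
Every closed hyperbolic surface of genus $g$ satisfies $\lambda_{2g-2}>\frac14$.
\end{theorem}

\begin{remark}
Ballmann, Matthiesen and Mondal extended this to general metrics and to surfaces of finite type \cite{BMM1,BMM2}.
\end{remark}

Buser's examples \cite{Bu77} show that the index $2g-2$ cannot be lowered in general, but they contain short geodesics. Jammes \cite{Ja} proved that if the systole, the length of a shortest closed geodesic, exceeds $3.46$, then there are at most $-\chi-1$ small eigenvalues. His theorem covers closed surfaces and geometrically finite surfaces without cusps. For a closed surface of systole $s$, Fortier Bourque and Petri \cite[Theorem 10.2]{FP} then proved
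\begin{equation}\label{eq:FP}
\#\{j:\lambda_j\le\tfrac14\}<\frac{16(g-1)}{s^2}.
\end{equation}
Their computer-assisted bounds improve on Theorem \ref{th:OR} from $s=2.317$ on. To our knowledge these are the best earlier thresholds. Our aim is to find the true ones.

\begin{theorem}\label{th:closed}
Let $S$ be a closed hyperbolic surface of genus $g$ and systole $s$.
\begin{enumerate}
\item If $g\ge3$ and $s\ge\sqrt2$, then $\lambda_{2g-3}(S)>\frac14$.
\item If $g=2$ and $s\ge1.44$, then $\lambda_1(S)>\frac14$.
\item There is a surface of genus $2$ with $s=1.418$ and $\lambda_1<\frac14$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\sigma_g$ be the supremum of the systoles of closed surfaces of genus $g$ with $\lambda_{2g-3}\le\frac14$. The theorem says that
\[
\sigma_g\le\sqrt2<1.418\le\sigma_2\le1.44\qquad(g\ge3).
\]
So the best constant valid in all genera is exactly $\sigma_2$. We locate it to within $1.6\%$, but we determine neither its exact value nor that of $\sigma_g$ for $g\geq3$. The topology of the set $\{\lambda_1>\frac14\}$ in the moduli space of genus $2$ was studied by Mondal \cite{Mo}.
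\end{remark}

Without compactness the threshold is larger, and we can characterize it exactly. For $s>2\operatorname{arccosh}\frac32$, consider the half-turns about the vertices of an equilateral triangle of side $s/2$. Their products of even length form a group whose quotient $T_s$ is a one-holed torus with a funnel, the \emph{hexagonal torus}. Writing $\delta$ for the critical exponent, put
\[
s_*=\sup\{s:\delta(T_s)>\tfrac12\}.
\]

\begin{theorem}\label{th:open}
We have $2.96<s_*<3$. A non-compact geometrically finite hyperbolic surface without cusps, of Euler characteristic $\chi<0$ and systole at least $s_*$, has at most $-\chi-1$ small eigenvalues. This is false if $s_*$ is replaced by any smaller number.
\end{theorem}

Together, Theorems \ref{th:closed} and \ref{th:open} show that $s_*$ is the optimal constant in the theorem of Jammes.

Theorem \ref{th:open} follows his strategy, which is to exclude nodal domains of Euler characteristic $-1$ by bounding a critical exponent. The new ingredient is a sharp comparison with the hexagonal torus. That strategy cannot reach Theorem \ref{th:closed}, because subsurfaces of Euler characteristic $-1$ then do carry small eigenvalues. Instead we require our functions to have mean zero along a well-chosen short curve, which costs one dimension. We then run the argument of Otal and Rosas on the surface compressed along that curve, which gains two.

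Section \ref{s:geo} contains the lemmas of hyperbolic geometry, and Section \ref{s:exp} the estimate of critical exponents. Theorem \ref{th:closed} is proved in Section \ref{s:closed} and Theorem \ref{th:open} in Section \ref{s:open}.

\section{Some lemmas of hyperbolic geometry}\label{s:geo}

We write $|U|$ for area, $L$ for length, and
\[
Q_\Omega(f)=\int_\Omega\Big(|\nabla f|^2-\tfrac14f^2\Big).
\]
Around a closed geodesic of length $\ell$ we use Fermi coordinates, in which the metric is $dr^2+\cosh^2r\,dt^2$ with $t\in\mathbb R/\ell\mathbb Z$. The half-collar $\{0\le r\le w\}$ has area $y=\ell\sinh w$, and its outer circle has length $\sqrt{\ell^2+y^2}$.

\subsection{Perimeter and area}
Let $U$ be a compact connected subsurface, with piecewise smooth boundary, of a closed hyperbolic surface. For a boundary curve $c$, let $\kappa(c)$ be its total geodesic curvature, exterior angles included. The Gauss--Bonnet formula reads
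\begin{equation}\label{eq:GB}
|U|=-2\pi\chi(U)+\sum_c\kappa(c).
\end{equation}
If $c$ is not contractible, let $\ell(c)$ be the length of the closed geodesic homotopic to it. Inequalities of the following kind are known; see \cite{AM,BMM3}.

\begin{lemma}\label{lem:iso}
If $c$ is not contractible, then $L(c)^2\ge\ell(c)^2+\kappa(c)^2$. If no boundary curve is contractible, then
\begin{equation}\label{eq:iso}
L(\partial U)^2\ge\Big(\sum_c\ell(c)\Big)^2+\big(|U|+2\pi\chi(U)\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Lift $c$ to the cylinder covering the surface that corresponds to $c$, with $U$ on the side of $r=-\infty$. Gauss--Bonnet between $c$ and a distant circle $r=\text{const}$ gives $\kappa(c)=\int_c\sinh r\,dt$. If $p^2+q^2=1$, then $|p\sinh r+q|\le\cosh r$, so
\begin{equation}\label{eq:pq}
L(c)\ge\int_c\cosh r\,|dt|\ge p\,\kappa(c)+q\,\ell(c).
\end{equation}
Optimizing in $(p,q)$ gives the first claim. Summing over $c$ before optimizing gives the second.
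\end{proof}

Discs satisfy $L^2\ge a^2+4\pi a$, where $a$ is the area. So if the systole is at least $s$, every disc or incompressible annulus $U$ of area $a$ satisfies
\begin{equation}\label{eq:elem}
L(\partial U)^2\ge a^2+\min(4\pi a,4s^2).
\end{equation}

\subsection{Embedded collars}

\begin{lemma}\label{lem:embed}
Let $S$ be closed with systole at least $\sqrt2$, and let $\gamma$ be a simple closed geodesic of length $\ell$.
\begin{enumerate}
\item If $\gamma$ separates and $\ell\le5$, the collar whose halves each have area $3.5$ is embedded.
\item If $\ell\le2\sqrt2$ and all separating simple closed geodesics are longer than $5$, the collar whose halves each have area $2.2$ is embedded.
\end{enumerate}
\end{lemma}

\begin{proof}
At the first width $w$ where the collar touches itself, there is a simple arc of length $2w$ orthogonal to $\gamma$ at both ends. We use the formula for right-angled pentagons \cite[Theorem 2.3.4]{Bu92}.

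If both ends are on the same side of $\gamma$, the arc and $\gamma$ determine a pair of pants. The seams and the arc cut it into four pentagons. One of them has a side of length at most $\ell/4$ on $\gamma$, so $\sinh w\sinh(\ell/4)\ge\cosh(\sqrt2/2)$. As $\ell\le5$, this gives $\ell\sinh w>3.9$.

Ends on opposite sides can occur only in (2). The arc and $\gamma$ then determine a one-holed torus, whose boundary is separating and hence has length $\alpha>5$. Here $\sinh w\sinh(\ell/2)=\cosh(\alpha/4)$. As $\ell\le2\sqrt2$, this gives $\ell\sinh w>2.7$.
\end{proof}

\subsection{Energy in a collar}
Let $K(m)$ and $E(m)$ be the complete elliptic integrals with parameter $m=k^2$. Let $K_\pm,E_\pm$ be their values at $m=\frac12(1\pm\tanh r)$. By the hypergeometric equation for $K$, the function
\[
u_\rho(r)=(\cosh r)^{-1/2}(K_+-\rho K_-),\qquad\rho>0,
\]
solves $u''+\tanh r\,u'+\frac14u=0$. It has a single zero $r_\rho$, and $r_1=0$. Its logarithmic derivative is
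\[
\mu_\rho=\frac{u_\rho'}{u_\rho}=\frac{(E_+-\frac12K_+)+\rho\,(E_--\frac12K_-)}{K_+-\rho K_-}.
\]
It satisfies $\mu_\rho(-r)=-\mu_{1/\rho}(r)$ and
\begin{equation}\label{eq:ric}
\mu_\rho'=-\tfrac14-\mu_\rho^2-\mu_\rho\tanh r<0 .
\end{equation}
We need its values at four points. The entries below are correct to within $10^{-5}$.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc|l}
\sinh r&K_+&K_-&E_+&E_-&\text{consequence}\\\hline
1.556&2.68727&1.60344&1.08740&1.53915&\mu_1>0.443,\ \mu_{1/1.05}>0.384\\
2.475&3.06170&1.58539&1.04679&1.55640&\mu_{1.05}>0.227\\
2.524&3.07874&1.58488&1.04547&1.55690&\mu_1>0.181\\
4.431&3.59472&1.57565&1.01900&1.56597&\mu_1<0
\end{array}
\end{equation}

\begin{lemma}\label{lem:collar}
Let $C=\{-w_-\le r\le w_+\}$ be a collar around a geodesic of length $\ell\in[\sqrt2,5]$, with boundary circles $c_\pm$. Consider the following two situations.
\begin{enumerate}
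\item[(a)] Both halves have area $2.2$. Put $\rho=1$ and $\beta_\pm=\frac7{16}$.
\item[(b)] The negative half has area $2.2$ and the positive half has area $3.5$. Put $\rho=1.05$, $\beta_-=\frac38$ and $\beta_+=0.22$.
\end{enumerate}
In both, every smooth $f$ with mean zero on the circle $r=r_\rho$ satisfies
\[
Q_C(f)\ge\beta_-\int_{c_-}f^2+\beta_+\int_{c_+}f^2.
\]
\end{lemma}

\begin{proof}
The circle lies in $C$: in (b) we have $\tanh w_+>\frac12$ and $K(\frac34)/K(\frac14)>1.2$. Write $f=f_0(r)+f_1$, where $f_1$ has mean zero on each circle. Both sides of the inequality split accordingly.

By \eqref{eq:ric},
\[
\big(f_0'^2-\tfrac14f_0^2\big)\cosh r=(f_0'-\mu_\rho f_0)^2\cosh r+(\mu_\rho f_0^2\cosh r)'.
\]
Integrate on each side of $r_\rho$, where $f_0$ vanishes. This gives the inequality for $f_0$ with coefficients $\mu_{1/\rho}(w_-)$ and $\mu_\rho(w_+)$. Since $2.2/\sqrt2<1.556$ and $3.5/\sqrt2<2.475$, monotonicity and \eqref{eq:table} show that these are at least $\beta_-$ and $\beta_+$.

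For $f_1$, take each half-collar separately, with area $y$ and $x=\sinh w=y/\ell$. In the coordinate $\theta=\arctan\sinh r$ the metric is $(d\theta^2+dt^2)/\cos^2\theta$. By Wirtinger's inequality the energy of $f_1$ on this half is at least
\[
\iint\big((\partial_\theta f_1)^2+k^2f_1^2\big)\,d\theta\,dt,\qquad k^2=\frac{4\pi^2x^2}{y^2}-\frac{1+x^2}4 .
\]
This is at least $k\tanh(k\arctan x)/\sqrt{1+x^2}$ times the integral of $f_1^2$ on the outer circle. For fixed $y$ the coefficient increases with $x$, so it is least when $\ell=5$. There it exceeds $0.45$ for $y=2.2$, and $0.52$ for $y=3.5$.
\end{proof}

\section{Critical exponents}\label{s:exp}

\begin{theorem}\label{th:exp}
We have $2.96<s_*<3$, and $T_s$ has systole $s$ for $s$ near $s_*$. Every convex cocompact hyperbolic surface of Euler characteristic $-1$ and systole at least $s_*$ has critical exponent at most $\frac12$.
\end{theorem}

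For a pair of pants of systole $s$, Jammes \cite[\S3]{Ja} proved $\delta\le2\ln2/s$. This is less than $\frac12$ when $s\geq2.96$, so we only have to treat one-holed tori.

\subsection{Coding by matrices}
The group of a one-holed torus has index $2$ in a free product $G$ of three groups generated by half-turns $\iota_1,\iota_2,\iota_3$, with centres $p_1,p_2,p_3$. The translation length of $\iota_i\iota_j$ is $2d(p_i,p_j)$.

Choose the generators so that the triangle $p_1p_2p_3$ has least perimeter. Replacing $p_1$ by $\iota_3p_1$ replaces the angle at $p_3$ by its supplement and preserves the adjacent sides. Hence no angle is obtuse. The triangle therefore contains its Fermat point $o$, from which the vertices are seen at mutual angles $2\pi/3$. With $u_i=d(o,p_i)$,
\[
\cosh d(p_i,p_j)=F(u_i,u_j):=\cosh u_i\cosh u_j+\tfrac12\sinh u_i\sinh u_j .
\]
For $T_s$ the three $u_i$ have a common value $u$, given by $\sinh u=\frac2{\sqrt3}\sinh\frac s4$.

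Let $g=\iota_{i_1}\cdots\iota_{i_n}$ be a reduced word. Then $o$ is joined to $go$ by segments of lengths $2u_{i_1},\dots,2u_{i_n}$, turning by $\pm\pi/3$ at each vertex. The two possible next letters correspond to the two signs. In the operator norm,
\[
e^{d(o,go)/2}=\|D_{u_{i_n}}R_\pm\cdots R_\pm D_{u_{i_1}}\|,\quad
D_u=\begin{pmatrix}e^u&0\\0&e^{-u}\end{pmatrix},\quad
R_\pm=\frac12\begin{pmatrix}\sqrt3&\mp1\\\pm1&\sqrt3\end{pmatrix}.
\]
Let $P_n$ be the sum of $e^{-d(o,go)/2}$ over words of length $n$. By convex cocompactness $d(o,go)$ is comparable to $n$. Hence $\delta\le\frac12$ if and only if $\limsup P_n^{1/n}\le1$.

Let $\mathcal C(\eta)$ be the cone of vectors $v=(X,Y)$ with $X>0$ and $|Y|\le\eta X$. Then $D_u\mathcal C(\eta)=\mathcal C(e^{-2u}\eta)$ and, for $\eta<\sqrt3$,
\[
R_\pm\mathcal C(\eta)\subset\mathcal C(\omega(\eta)),\qquad\omega(\eta)=\frac{\sqrt3\,\eta+1}{\sqrt3-\eta},\qquad\omega(0.15)<0.797.
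\]

\subsection{The hexagonal torus}
Suppose $e^u\ge2.307$. The matrices $D_uR_\pm$ preserve $\mathcal C(0.15)$, and there they multiply $X$ by at least $1.8$. So a cyclically reduced word of length at least $4$ has translation length at least $8\ln1.8>4$. Thus $T_s$ has systole $s$ as long as $s\le4$.

Define
\[
h_0(v)=1/X,\qquad h_{n+1}(v)=h_n(D_uR_+v)+h_n(D_uR_-v).
\]
Let $M$ be a product of matrices $D_uR_\pm$. Its first column lies in $\mathcal C(0.15)$ and, by transposition, its first row lies in $\mathcal C(0.8)$. Since $\det M=1$ and $M_{11}\ge1$, the norm of $M$ is comparable to $M_{11}$. So $P_{n+1}$ is comparable to $h_n(1,0)$, uniformly in $n$. Now
\[
\frac{h_1(v)}{h_0(v)}=\frac{4e^{-u}}{\sqrt3}\cdot\frac1{1-Y^2/(3X^2)},
\]
and on $\mathcal C(0.15)$ the last factor lies between $1$ and $1/0.9925$. Iterating, we get $\delta>\frac12$ if $2.307\le e^u<4/\sqrt3$, and $\delta\le\frac12$ if $e^u\ge2.328$. The parameter $u_*$ of $T_{s_*}$ therefore satisfies
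\begin{equation}\label{eq:ustar}
4/\sqrt3\le e^{u_*}\le2.328 .
\end{equation}
This gives $2.96<s_*<3$ and $\cosh(s_*/2)>2.32$. The critical exponent is continuous in $s$, so $\delta(T_{s_*})=\frac12$. From now on $h_n$ is defined with $u=u_*$, so that $\limsup h_n(1,0)^{1/n}\le1$.

\subsection{Comparison with the hexagonal torus}
Consider a one-holed torus of systole at least $s_*$, so that $F(u_i,u_j)\ge F(u_*,u_*)$ for $i\ne j$. Let $u_3$ be the least of the $u_i$, and put
\[
m=\max(1,e^{u_*-u_3}),\qquad\varepsilon=m-1,\qquad\nu=1+0.8\,\varepsilon.
\]

\begin{lemma}\label{lem:shape}
We have $m<1.8$, and $e^{u_i-u_*}\ge\nu$ for $i=1,2$.
\end{lemma}

\begin{proof}
We may assume $m>1$. For one index $i\in\{1,2\}$, the angle of the triangle $op_3p_i$ at $p_3$ is at most $\pi/4$. With $d=d(p_3,p_i)$, the sine law gives $\sinh^2u_i\le\frac23\sinh^2d$. Divide $\cosh d=F(u_i,u_3)$ by $\cosh d$ and use $\cosh d>2.32$ to get
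\[
1\le0.854\cosh u_3+0.409\sinh u_3 .
\]
Hence $u_3>0.27$, and $m<1.8$ by \eqref{eq:ustar}.

Next, $F(u,u')=\frac34\cosh(u+u')+\frac14\cosh(u-u')$. With $\Lambda=e^{2u_*}\ge\frac{16}3$, this gives
\begin{align*}
8m\nu\big[F(u_*+\ln\nu,u_3)-F(u_*,u_*)\big]&=(m\nu-1)^2-3(m-\nu)(\Lambda\nu-m/\Lambda)\\
&\le\varepsilon\big[\varepsilon(1.8+0.8\varepsilon)^2-3-2.4\varepsilon\big].
\end{align*}
The last bracket is convex in $\varepsilon$ and negative at $0$ and $0.8$, hence in between. Since $F$ is increasing, $u_1,u_2\ge u_*+\ln\nu$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:exp}]
Put $\mathcal C_1=\mathcal C_2=\mathcal C(0.15)$ and $\mathcal C_3=\mathcal C(0.15m^2)$. By convexity, checking at $\varepsilon=0$ and $\varepsilon=0.8$,
\[
\omega(0.15m^2)\le0.8+0.86\,\varepsilon\le\min(1.5,\,0.8\nu^2).
\]
With Lemma \ref{lem:shape} and $e^{-2u_*}\le\frac3{16}$, this shows that $D_{u_j}R_\pm\mathcal C_i\subset\mathcal C_j$ for $j\ne i$.

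Let $g_n=h_n\circ D_{u_*}$, so that $h_{n+1}=g_n\circ R_++g_n\circ R_-$. The function $g_n$ is even in $Y$, and it is a sum of reciprocals of linear forms whose coefficient vectors lie in $\mathcal C(0.15)$. Hence
\[
g_n(X,Y)=\frac1X\sum_k\frac{c_k}{1-\eta_k^2Y^2/X^2},\qquad c_k>0,\quad|\eta_k|\le0.15 .
\]
We deduce three estimates, using $(0.15\cdot0.8)^2=0.0144$.
\begin{enumerate}
\item[(i)] For $v\in\mathcal C(1.5)$ and $i=1,2$, we have $\nu\,h_n(D_{u_i}v)\le g_n(v)$.
\item[(ii)] For $v\in\mathcal C(0.8)$,
\[
h_n(D_{u_3}v)\le m\,\frac{1-0.0144}{1-0.0144\,m^4}\,g_n(v)\le(1+1.4\varepsilon)\,g_n(v).
\]
The last step follows from convexity in $m$ and the values at $m=1$ and $m=1.8$.
\item[(iii)] For $v\in\mathcal C(0.15)$, we have $g_n(R_\pm v)\le0.55\,h_{n+1}(v)$. Indeed, the ratio of the two numbers $g_n(R_\pm v)$ is at most $\frac{\sqrt3+0.15}{\sqrt3-0.15}\cdot\frac1{0.9856}<1.21$.
\end{enumerate}

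Define $H_{n,i}$ on $\mathcal C_i$ by $H_{0,i}=1/X$ and
\[
H_{n+1,i}(v)=H_{n,j}(D_{u_j}R_+v)+H_{n,k}(D_{u_k}R_-v),
\]
where $j$ and $k$ are the letters reached from $i$ by the two turns. We claim that
\[
H_{n,3}\le h_n,\qquad H_{n,1},H_{n,2}\le\nu h_n .
\]
This is clear for $n=0$. The induction step for $i=3$ follows from (i). For $i=1,2$, estimates (i)--(iii) give
\[
H_{n+1,i}(v)\le g_n(R_\pm v)+(1+1.4\varepsilon)g_n(R_\mp v)\le(1+0.77\varepsilon)h_{n+1}(v)\le\nu h_{n+1}(v).
\]
Finally $P_{n+1}\le\sum_iH_{n,i}(e^{u_i},0)\le3\nu\,h_n(1,0)$, so $\delta\le\frac12$.
\end{proof}

\section{Proof of the theorem for compact surfaces}\label{s:closed}

\subsection{Two lemmas on superlevel sets}
Let $f$ be smooth on a compact surface $M$. Call $t>0$ \emph{regular} if $\pm t$ are regular values of $f$ and of $f|_{\partial M}$. A \emph{piece} of $f$ is a connected component of $\{|f|\ge t\}$ for some regular $t$.

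The first lemma is the topological argument of Otal and Rosas. As in \cite{BMM1}, we use superlevel sets in place of nodal domains. It rests on the following consequence of \cite[Lemma 8]{Se}, used in \cite{OR} and \cite{Ja}. \emph{If the unit sphere of a Euclidean space $V$ is partitioned into $n$ antipodally invariant sets, and the antipodal covering is trivial on each of them, then $\dim V\le n$.}

Let $\Sigma$ be a finite disjoint union of closed or convex cocompact hyperbolic surfaces of negative Euler characteristic. For a compact connected subsurface $U\subset\Sigma$, let $\widehat U$ be the union of $U$ and of the components of $\Sigma\setminus U$ that are discs. Then $\widehat U$ is a disc or is incompressible.

\begin{lemma}\label{lem:top}
Let $M\subset\Sigma$ be a compact subsurface, $V$ a finite-dimensional space of smooth functions on $M$, and $k\in\{1,2\}$. If every nonzero $f\in V$ has a piece $U$ with $\chi(\widehat U)\le-k$, then $\dim V\le-\chi(\Sigma)-k+1$.
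\end{lemma}

\begin{proof}
If $\chi(\widehat U)<0$, let $Y(U)$ be the open subsurface with geodesic boundary that is isotopic to the interior of $\widehat U$. It has area $-2\pi\chi(\widehat U)$. Otherwise put $Y(U)=\emptyset$. Nested subsurfaces give nested sets $Y(U)$, and disjoint subsurfaces give disjoint ones.

For regular $t$, let $Y_t^\pm$ be the union of the $Y(U)$ over the components $U$ of $\{\pm f\ge t\}$. These sets grow as $t$ decreases, and their areas are bounded multiples of $2\pi$. So for small $t$ they agree, up to null sets, with fixed disjoint sets $Y^\pm(f)$. Put
\[
\tau_f=\mathbf 1_{Y^+(f)}-\mathbf 1_{Y^-(f)}\in L^1(\Sigma).
\]
Then $\tau_{-f}=-\tau_f$, and $\|\tau_f\|_1=2\pi j(f)$ for an integer $k\le j(f)\le-\chi(\Sigma)$.

If $f'$ is close enough to $f$, then $\{\pm f\ge t\}\subset\{\pm f'\ge t/2\}$ for a fixed small regular $t$. So $Y^\pm(f')\supset Y^\pm(f)$ up to null sets. Therefore $f\mapsto\tau_f$ is locally constant on each level set of $j$. Being odd and nonzero, it trivializes the antipodal covering there. There are at most $-\chi(\Sigma)-k+1$ such level sets.
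\end{proof}

The second lemma is a form of the Cheeger inequality for Robin problems, due to Bossel \cite{Bos} and Daners \cite{Da}. We apply it component by component.

\begin{lemma}\label{lem:BD}
Let $M$ be a compact hyperbolic surface with smooth, possibly empty, boundary. Let $f$ be a smooth function on $M$ whose level sets have area zero. Let $\beta\ge0$, let $\varphi\ge0$ be a bounded nondecreasing function, and put $\Phi(a)=\int_0^a(\frac14+\varphi^2)$. Suppose that every piece $U$ of $f$ satisfies
\begin{equation}\label{eq:BD}
\varphi(|U|)\,L(\partial U\setminus\partial M)+\beta\,L(\partial U\cap\partial M)>\Phi(|U|).
\end{equation}
Then $Q_M(f)+\beta\int_{\partial M}f^2>0$.
\end{lemma}

\begin{proof}
Let $v=|f|$, and let $U(z)$ be the component of $\{v\ge v(z)\}$ containing $z$. The function $z\mapsto|U(z)|$ is upper semicontinuous, so $\psi(z)=\varphi(|U(z)|)$ is measurable. We have $|\nabla v|^2\ge2\psi v|\nabla v|-\psi^2v^2$. By the coarea formula, $Q_M(f)+\beta\int_{\partial M}f^2$ is therefore at least
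\[
\int_0^{\max v}\sum_U\Big(\int_{\partial U\setminus\partial M}\psi+\beta L(\partial U\cap\partial M)-\int_U\big(\tfrac14+\psi^2\big)\Big)2t\,dt,
\]
where $U$ runs over the components of $\{v\ge t\}$. Almost every $t$ is regular, and then $\psi=\varphi(|U|)$ on $\partial U\setminus\partial M$.

For $z\in U$ we have $|U(z)|\le|\{z'\in U:v(z')\ge v(z)\}|$. As a function of $z$, the right side is uniformly distributed on $[0,|U|]$. Hence $\int_U(\frac14+\psi^2)\le\Phi(|U|)$, and each term of the sum is positive.
\end{proof}

\subsection{Genus at least three}
Let $g\ge3$ and $s\ge\sqrt2$. Let $\mathcal E$ be the span of the eigenfunctions with small eigenvalues, so that $Q_S\le0$ on $\mathcal E$. We must show that $\dim\mathcal E\le2g-3$. By \eqref{eq:FP} we may assume $s<2\sqrt2$.

If $S$ has a separating simple closed geodesic of length at most $5$, let $\gamma$ be one. Otherwise let $\gamma$ be a shortest closed geodesic, which is then simple and non-separating. Let $\ell$ be the length of $\gamma$.

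If $\gamma$ bounds a one-holed torus, take the collar $C$ of Lemma \ref{lem:collar}(b), with its positive half in the torus. In all other cases take the collar of Lemma \ref{lem:collar}(a). By Lemma \ref{lem:embed}, $C$ is embedded. Let $\mathcal E_0\subset\mathcal E$ consist of the functions with mean zero on the circle $r=r_\rho$. A nonzero $f\in\mathcal E_0$ is analytic and not constant, so its level sets have area zero. By Lemma \ref{lem:collar},
\begin{equation}\label{eq:split}
0\ge Q_S(f)\ge\sum_M\Big(Q_M(f)+\beta_M\int_{\partial M}f^2\Big).
\end{equation}
Here $M$ runs over the components of $\overline{S\setminus C}$, and
\[
\beta_M=\begin{cases}
7/16&\text{if $M$ has two boundary circles,}\\
3/8&\text{if $M$ has one boundary circle and genus at least $2$,}\\
0.22&\text{if $M$ has genus $1$.}
\end{cases}
\]
Attach a disc, called a \emph{cap}, to each boundary circle of each $M$ of genus at least $2$, and call the resulting closed surface $\Sigma$. In every case
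\[
-\chi(\Sigma)=2g-4 .
\]
To apply Lemma \ref{lem:top} we give $\Sigma$ an auxiliary hyperbolic metric. Lengths and areas below always refer to $S$.

\begin{lemma}\label{lem:key}
Every nonzero $f\in\mathcal E_0$ has a piece $U$, in a component $M$ of genus at least $2$, such that $\chi(\widehat U)<0$ in $\Sigma$.
\end{lemma}

Granting this, Lemma \ref{lem:top} gives $\dim\mathcal E_0\le2g-4$. Hence $\dim\mathcal E\le2g-3$, which is Theorem \ref{th:closed}(1).

\begin{proof}[Proof of Lemma \ref{lem:key}]
Suppose that there is no such piece. We show that every term of \eqref{eq:split} is positive, which is a contradiction. Fix $M$, write $\beta=\beta_M$ and $a_1=64\beta^2$, and apply Lemma \ref{lem:BD} with
\[
\varphi(a)=\sqrt a/8\quad(a\le a_1),\qquad\varphi(a)=\tfrac12\quad(a>a_1).
\]
For $a\le a_1$ we have $\varphi\le\beta$ and $\Phi(a)=\frac a4+\frac{a^2}{128}$. For $a>a_1$ we have $\Phi(a)=\frac a2-\frac{a_1}4+\frac{a_1^2}{128}$. So for a piece of area $a$ and perimeter $L$, condition \eqref{eq:BD} follows from
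\begin{align}
L&>J(a):=2\sqrt a+\tfrac1{16}a^{3/2}&&\text{if }a\le a_1,\label{eq:small}\\
L-a&>(1-2\beta)L(\partial M)-\tfrac12a_1+\tfrac1{64}a_1^2&&\text{if }a>a_1.\label{eq:large}
\end{align}

Filling in the complementary discs of a piece that lie in $M$ increases the area and decreases the perimeter. All the lower bounds for $L$ obtained below are nondecreasing in $a$. So we may assume that these discs have been filled in. Then $U$ is a disc, or none of its boundary curves is contractible in $S$.

\smallskip\noindent\emph{Discs and annuli.}
For $a\le16$ we have $J(a)^2\le a^2+4a-\frac{11}{16}a^2<a^2+\min(4\pi a,8)$. So \eqref{eq:elem} gives \eqref{eq:small}. It also gives $L-a>0$.

\smallskip\noindent\emph{The component of genus one.}
Here $a\le2\pi-3.5<2.79<a_1$, so only \eqref{eq:small} is needed. If $U$ is not a disc or an annulus, then $\chi(U)=-1$, and \eqref{eq:iso} gives $L\ge\sqrt{2+3.5^2}>3.7>J(2.79)$.

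\smallskip\noindent\emph{Components of genus at least two.}
Put $y=2.2$. Each boundary circle of $M$ has length $b=\sqrt{\ell^2+y^2}>2.615$. If there is one circle, then $b<5.47$, and if there are two, then $b<3.59$. Condition \eqref{eq:large} follows from
\begin{equation}\label{eq:large2}
L-a>\begin{cases}b/4-3.23&\text{(one circle),}\\ b/4-3.78&\text{(two circles).}\end{cases}
\end{equation}
The right side is negative, so discs and annuli satisfy it. With $\xi=\sqrt a/8\le\frac7{16}$, we have
\[
\tfrac58a+\tfrac{56}{27}-J(a)=32\big(\xi-\tfrac13\big)^2\big(\tfrac7{12}-\xi\big)\ge0.
\]
So \eqref{eq:small} follows from
\begin{equation}\label{eq:small2}
L-\tfrac58a>2.08.
\end{equation}

By assumption $\widehat U$ is a disc or an annulus. Call the boundary curves of $\widehat U$ \emph{outer}. Every other boundary curve of $U$ bounds a disc of $\Sigma\setminus U$ containing one or two caps; call it \emph{single} or \emph{double} accordingly. For $p\in\{\frac58,1\}$ and $q=\sqrt{1-p^2}$, formula \eqref{eq:GB} gives
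\begin{equation}\label{eq:sum}
L-pa=2\pi p\,\chi(\widehat U)+\sum_{c\text{ outer}}\big(L(c)-p\kappa(c)\big)+\sum_{c\text{ not outer}}\big(L(c)-p\kappa(c)-2\pi p\big).
\end{equation}
We bound the contribution of each kind of curve.
\begin{itemize}
\item An outer curve contributes at least $q\sqrt2$, by \eqref{eq:pq}.
\item A single curve $c$ bounds, together with $\gamma$, an annulus in $S$ that contains a half-collar. By Gauss--Bonnet $\kappa(c)\le-y$, and then $L(c)\ge b$ by Lemma \ref{lem:iso}. So $c$ contributes at least $b-p(2\pi-y)$.
\item A double curve $c$ occurs only if $\gamma$ is non-separating. It bounds in $S$ a one-holed torus containing $C$. So $\kappa(c)\le2\pi-2y$, and $\ell(c)>5$ by the choice of $\gamma$. For $p=\frac58$ it contributes at least $5q-2\pi p$. For $p=1$ it contributes at least the value of $\sqrt{25+\kappa^2}-\kappa-2\pi$ at $\kappa=2\pi-2y$.
\end{itemize}
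Numerically, these lower bounds are as follows.
\[
\begin{array}{c|ccc}
&\text{outer}&\text{single}&\text{double}\\\hline
p=5/8&1.10&0.06&-0.03\\
p=1&0&b-4.084&-2.83
\end{array}
\]

Suppose that $\widehat U$ is an annulus but $U$ is not. There are two outer curves, together with one single curve, two single curves, or one double curve. The first row gives $L-\frac58a\ge2.17$, which proves \eqref{eq:small2}. The second row bounds $L-a$ from below by $b-4.084$, $2b-8.168$ or $-2.83$ respectively. The last two cases need two boundary circles. Each bound implies \eqref{eq:large2} in the stated range of $b$.

Suppose finally that $\widehat U$ is a disc and that $U$ is neither a disc nor an annulus. Then there are two single curves, and \eqref{eq:sum} gives $L-pa\ge2(b+py)-2\pi p>3$ for both values of $p$. This proves \eqref{eq:large2} and \eqref{eq:small2}, and hence the lemma.
\end{proof}

\subsection{Genus two}

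\begin{proof}[Proof of Theorem \ref{th:closed}(2)]
Put $s_0=1.44$, and suppose that $\lambda_1\le\frac14$. Subtract a constant from a first eigenfunction to obtain a function $f$ with $|\{f>0\}|=|\{f<0\}|=2\pi$. This does not decrease the $L^2$ norm, so $Q_S(f)\le0$. Every piece $U$ of $f$ has area $a\le2\pi$. We claim that
\begin{equation}\label{eq:profile}
L(\partial U)\ge\min\big(I_0(a),I_1(a)\big),
\end{equation}
where
\[
I_0(a)^2=a^2+\min(4\pi a,4s_0^2),\qquad I_1(a)^2=s_0^2+(2\pi-a)^2.
\]
Let $a'$ be the area of the discs filled in to form $\widehat U\subset S$. Their total perimeter is at least $a'$. If $\widehat U$ is a disc or an annulus, use \eqref{eq:elem}. If $\widehat U=S$, then $L(\partial U)\ge a'=4\pi-a\ge I_1(a)$. Otherwise $n=-\chi(\widehat U)\ge1$, and \eqref{eq:iso} gives
\[
L(\partial U)\ge a'+\sqrt{s_0^2+(2\pi n-a-a')^2}\ge I_1(a).
\]
This proves \eqref{eq:profile}.

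Put $A=2.65$. For $a\ge A$ we have $I_0\ge I_1$, because $3s_0^2+4\pi A>4\pi^2$. Define $r(a)$ by $s_0\sinh r(a)=2\pi-a$, so that $\sinh r(A)<2.524$. By \eqref{eq:table} and continuity, we can fix $\rho<1$ with $\mu_\rho(r(A))>0.181>\sqrt A/9$. The function
\[
\varphi(a)=\sqrt a/9\quad(a\le A),\qquad\varphi(a)=\mu_\rho(r(a))\quad(A<a\le2\pi)
\]
is increasing, and it is bounded because $r_\rho<0$.

For $0<a\le A$,
\[
(\Phi/\varphi)^2-a^2=\tfrac{81}{16}a-\tfrac34a^2+\tfrac1{324}a^3 .
\]
The right side is less than $4\pi a$. It is increasing on this interval, and at $A$ it is less than $8.21<4s_0^2$. Hence $\Phi<\varphi I_0$. Also $(\Phi/\varphi)^2<15.24<I_1(A)^2\le I_1(a)^2$, so $\Phi<\varphi I_1$ on $(0,A]$.

For $a>A$ we have $\varphi I_1=s_0\cosh r\,\mu_\rho(r)$. By \eqref{eq:ric} its derivative in $a$ is $\frac14+\varphi^2=\Phi'$, so the inequality $\Phi<\varphi I_1$ persists. Lemma \ref{lem:BD} now gives $Q_S(f)>0$, a contradiction.
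\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closed}(3)]
Glue a surface of genus $2$ from two pairs of pants, with all three curves of length $\ell=1.418$ and one of them, $\gamma$, separating. By the collar theorem \cite[Theorem 4.1.1]{Bu92}, any other simple closed geodesic is longer than $2$. So the systole is $\ell$.

We use the method of interior parallels, as in \cite{PW}. Let $u=u_1$ be the odd radial solution of Section \ref{s:geo}, and let $w$ be the first positive zero of $u'$. By \eqref{eq:table}, $\sinh w<4.431$. On each of the two tori $T$ bounded by $\gamma$, put $f=u(\min(d,w))$, where $d$ is the distance to $\gamma$. The function $u'^2+\frac14(u(w)^2-u^2)$ is nonnegative on $[0,w]$. The normal exponential map of $\gamma$ has Jacobian $\cosh r$, and $|T|=2\pi$. Therefore
\begin{align*}
Q_T(f)&\le\ell\int_0^w\Big(u'^2+\tfrac14\big(u(w)^2-u^2\big)\Big)\cosh r\,dr-\tfrac\pi2u(w)^2\\
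&=\tfrac14u(w)^2(\ell\sinh w-2\pi).
\end{align*}
This is negative, since $1.418\cdot4.431<2\pi$. The two test functions vanish on $\gamma$ and live on different tori, so $\lambda_1<\frac14$.
\end{proof}

\begin{remark}
Take a surface of genus $g$ with a pants decomposition whose curves all have length $0.472$. The same test function, used on each pair of pants, shows that $\sigma_g\ge0.472$ for every $g$.
\end{remark}

\section{The case of non-compact surfaces}\label{s:open}

We use two standard facts about a non-compact convex cocompact surface; see \cite{Bor}. First, its spectrum in $[0,\frac14)$ consists of finitely many eigenvalues, and $\frac14$ is not an eigenvalue (Lax--Phillips). Second, the bottom of its spectrum is $\delta(1-\delta)$ if $\delta>\frac12$, and $\frac14$ otherwise (Elstrodt, Patterson, Sullivan). The bottom of the spectrum of the hyperbolic plane and of a hyperbolic cylinder is $\frac14$.

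\begin{proof}[Proof of Theorem \ref{th:open}]
The bounds on $s_*$ are part of Theorem \ref{th:exp}. Let $S$ be as in the statement, with $N$ small eigenvalues. The form $Q_S$ is negative definite on the span of their eigenfunctions. By density, it is also negative definite on an $N$-dimensional space $V$ of smooth functions supported in the interior of a compact subsurface $M$.

Let $f\in V$ be nonzero. For small regular $t$ we have $Q_S((|f|-t)_+)<0$. So some piece $U$ of $f$ carries a function that vanishes on $\partial U$ and has Rayleigh quotient less than $\frac14$. The subsurface $\widehat U$ lifts isometrically to the covering $S'=\mathbb H^2/\pi_1(\widehat U)$ of $S$. The bottom of the spectrum of $S'$ is therefore less than $\frac14$.

Thus $S'$ is neither the plane nor a cylinder, and $\delta(S')>\frac12$. Since $S'$ is convex cocompact with systole at least $s_*$, Theorem \ref{th:exp} excludes $\chi(S')=-1$. Hence $\chi(\widehat U)\le-2$. Lemma \ref{lem:top}, with $\Sigma=S$ and $k=2$, gives $N\le-\chi-1$.

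Finally, by the definition of $s_*$, there are values $s<s_*$ arbitrarily close to $s_*$ with $\delta(T_s)>\frac12$. Such a torus has systole $s$ and Euler characteristic $-1$, and it has the small eigenvalue $\delta(1-\delta)$. So the constant $s_*$ cannot be lowered.
\end{proof}

\end{document}
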